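\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newenvironment{proof}{\noindent{\bf Proof:}}{\hspace*{\fill}$\square$\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}

\title{Regular Quantizations and Blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arezzo, Loi and Zuddas conjectured that a K\"ahler metric on a compact
manifold is homogeneous if infinitely many of its multiples are balanced.
All multiples of the Simanca metric on the blow-up of $\C^2$ are balanced,
so blowing up points has been proposed as a source of compact
counterexamples. We show that it never gives one. If a compact manifold maps
onto the blow-up in a finite subscheme of a projective variety of dimension
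at least two, then each of its polarized metrics has only finitely many
balanced multiples. The same holds for nontrivial blow-ups of projective
space along arbitrary centres. There is no assumption on the K\"ahler class
or on symmetries. The method is to factor the reproducing kernel and to prove
a Crofton formula for each factor.
\end{abstract}

\section{Introduction}

In Berezin's quantization \cite{Ber} of a polarized K\"ahler manifold
$(M,L,\omega)$ the states are the holomorphic sections of $L^k$, and $1/k$
plays the role of Planck's constant. The metric $k\omega$ is called balanced
\cite{Don} if the density of states introduced by J.~Rawnsley \cite{Raw} is
constant. The quantization is called regular if this happens for all large
$k$. Under this condition M.~Cahen, S.~Gutt and J.~Rawnsley \cite{CGR1,CGR2}
derived a deformation quantization from the composition of operators. The
known compact examples are the flag manifolds with their invariant metrics.
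C.~Arezzo, A.~Loi and F.~Zuddas \cite{ALZ} conjectured that there are no
others, even if one asks only for infinitely many balanced multiples.

Blow-ups are the natural test of this conjecture. A metric with infinitely
many balanced multiples has constant scalar curvature, and C.~Arezzo and
F.~Pacard \cite{AP1,AP2} produce many metrics of constant scalar curvature by
blowing up points. Their local model in dimension two is the Simanca metric.
F.~Cannas Aghedu and A.~Loi \cite{CL} proved that this nonhomogeneous metric
is regular, and suggested using it to build nonhomogeneous compact examples.
The closest result in the opposite direction is in \cite{ALZ}. It excludes
the Arezzo--Pacard classes in which the exceptional divisors are sufficiently
small, by means of the second coefficient of the Tian--Yau--Zelditch
expansion. The same paper treats curves, K\"ahler--Einstein classes of
nonpositive curvature, and toric K\"ahler--Einstein classes in dimension at
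most four. Related results on metrics of special form are due to Z.~Feng
\cite{Feng} and to A.~Loi, R.~Mossa and F.~Zuddas \cite{LMZ}.

The aim of this paper is to settle the case of blown-up points in all
dimensions and for all polarizations. We prove that a compact manifold
carrying a metric with infinitely many balanced multiples cannot even be
mapped onto such a blow-up. The variety that is blown up may be singular, and
the centre may be any finite subscheme (Theorem \ref{main}). We also prove
that every fibration of such a manifold over a projective space is
equidimensional (Theorem \ref{proj}). The conjecture for arbitrary manifolds
is not proved here.

The argument does not use the coefficients of the asymptotic expansion. In
Section 2 we decompose the reproducing kernel into irreducible factors, one
for each generator of the Picard group, and prove a Crofton formula for each
of them. This already suffices for maps onto projective space, which are
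treated in Section 3. In Section 4 we show that the factors span the nef
cone. The last section contains the main theorem and some open questions.

\section{The decomposition of the reproducing kernel}

Let $M$ be a compact connected complex manifold of dimension $n\geq1$, and
let $(L,h)$ be a Hermitian line bundle with curvature $\omega>0$. Denote by
$\mu$ the probability measure proportional to $\omega^n$. Let
$s_1,\dots,s_{d_k}$ be an orthonormal basis of $H^0(M,L^k)$ with respect to
$h^k$ and $\mu$. Then $k\omega$ is balanced if $\sum|s_\alpha|^2$ is a
positive constant, which must be $d_k$.

{\em We assume from now on that the set $\mathcal B$ of all $k$ for which
$k\omega$ is balanced is infinite.}

Let $\bar M$ be the conjugate manifold. For $k\in\mathcal B$ the kernel
\[
 K^{(k)}(x,y)=\frac1{d_k}\sum_\alpha\overline{s_\alpha(x)}\,s_\alpha(y)
\]
is a holomorphic section on $\bar M\times M$ which equals $h^{-k}$ on the
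diagonal. Such sections are determined by their values on the diagonal. If
$k_0=\gcd\mathcal B$, a suitable product of integer powers of the $K^{(k)}$
is therefore a meromorphic section $K$ with $K^{k/k_0}=K^{(k)}$. It is
holomorphic because one of its powers is. Replacing $L$ by $L^{k_0}$ we get
$K^{(k)}=K^k$ for all $k\in\mathcal B$. Calabi's diastasis \cite{Cal} is
\begin{equation}\label{dia}
 D(x,y)=\log\frac{K(x,x)K(y,y)}{|K(x,y)|^2}\in[0,\infty].
\end{equation}
It is symmetric. It vanishes only on the diagonal, since $L^k$ is very ample
for large $k$. We write $D_x=D(x,\cdot)$ and regard $K_x=K(x,\cdot)$ as a
section of $L$, scaled so that $|K_x|^2=e^{-D_x}$. Its zero set $H_x$ is the
{\em polar divisor} of $x$. The function $D_x$ is an exhaustion of the affine
variety $U_x=M\setminus H_x$ with a nondegenerate minimum at $x$.

\begin{lemma}\label{mean}
For every regular function $g$ on $U_x$ and every $t>0$,
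\[
 \int_{\{D_x<t\}}\big(g-g(x)\big)\,d\mu=0 .
\]
\end{lemma}

\begin{proof}
We may assume $g(x)=0$. For large $k\in\mathcal B$ the section $gK_x^k$ is
holomorphic on $M$ and vanishes at $x$. So it is orthogonal to $K_x^k$, that
is, $\int g\,e^{-kD_x}d\mu=0$. Let $\Theta(t)$ be the real or the imaginary
part of the integral in the statement. It is continuous, grows at most
exponentially, and satisfies
\begin{equation}\label{lap}
 \int_0^\infty e^{-kt}\,\Theta(t)\,dt=0\qquad\text{for all large }k\in\mathcal B.
\end{equation}
Since $K$ is algebraic, $\Theta$ is a parameter integral of a semialgebraic
function. Such an integral is a polynomial in globally subanalytic functions
and their logarithms \cite{CLR,CM}. Hence its zero set is a finite union of
points and intervals \cite{DM}.

Suppose $\Theta\not\equiv0$ and let $t_0$ be the infimum of its support. Then
$\Theta$ has no zero in some interval $(t_0,t_0+2\delta)$. This interval
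contributes at least $c\,e^{-k(t_0+\delta)}$ in modulus to (\ref{lap}), with
$c>0$. The rest contributes $O(e^{-k(t_0+2\delta)})$. This is a
contradiction.
\end{proof}

\begin{lemma}\label{crit}
The only critical point of $D_x$ in $U_x$ is $x$.
\end{lemma}

\begin{proof}
Let $z\neq x$ be another one. Put $g=K_z/K_x$, so that $|g|^2=e^{D_x-D_z}$,
and consider
\[
 I_k=\int_M g^{2k}e^{-kD_x}\,d\mu,\qquad k\in\mathbb N .
\]
The integrand has modulus $e^{-kD_z}$. Lemma \ref{mean} gives
$I_k=g(x)^{2k}\int e^{-kD_x}d\mu$, hence $|I_k|\leq e^{-kD(x,z)}$.

Near $z$ the integrand is $e^{-k\chi}$ with $\chi=D_x-2\log g$, and
$\operatorname{Re}\chi=D_z$. The form
$d\log g=\partial D_x-\partial D_z$ vanishes at $z$. So $z$ is a critical
point of $\chi$, and the Hessian there has positive definite real part. Away
from $z$ the integrand is exponentially small. Stationary phase with complex
phase \cite[Theorem 7.7.5]{Hor} gives $|I_k|\sim c\,k^{-n}$ with $c>0$. This
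contradicts $D(x,z)>0$.
\end{proof}

The following standard observation will be used twice.

\begin{lemma}\label{top}
Let $H\subset M$ be a hypersurface. Suppose that $M\setminus H$ has a smooth
exhaustion whose only critical point is a nondegenerate minimum. Then
$H^1(M,\mathbb Z)=0$, and the irreducible components of $H$ form a basis of
$\Pic M=H^2(M,\mathbb Z)$.
\end{lemma}

\begin{proof}
By Morse theory $M\setminus H$ is diffeomorphic to $\mathbb R^{2n}$. The
exact sequence of Borel--Moore homology gives $H_{2n-1}(M)=0$ and
$H_{2n-2}(H)\cong H_{2n-2}(M)$. Now apply Poincar\'e duality.
\end{proof}

So the components of $H_x$ form a basis of $\Pic M$ for {\em every} $x$. Let
$\rho$ be the rank of this group.

\begin{lemma}\label{dec}
There are a basis $L_1,\dots,L_\rho$ of $\Pic M$ and a decomposition
\[
 K=K_1^{m_1}\cdots K_\rho^{m_\rho},\qquad m_i\geq1,
\]
where $K_i$ is a holomorphic section of $\bar L_i\boxtimes L_i$ with
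$K_i(y,x)=\overline{K_i(x,y)}$ and $K_i(x,x)>0$. For general $x$ the divisor
$H_{i,x}$ of $K_{i,x}=K_i(x,\cdot)$ is reduced and irreducible.
\end{lemma}

\begin{proof}
Let the $K_i$ be equations of the irreducible components of $\{K=0\}$. Since
$H^1(M,\mathbb Z)=0$, each $K_i$ is a section of a bundle
$\bar L_i'\boxtimes L_i$. It has no zero on the diagonal. Therefore
$c_1(L_i')=c_1(L_i)$, so $L_i'=L_i$. For the same reason $\{K_i=0\}$ contains
no fibre $\{x\}\times M$, so it dominates $\bar M$.

For general $x$ the divisors $H_{i,x}$ are reduced and have no common
component. Monodromy permutes the components of a given $H_{i,x}$
transitively, so they have the same cohomology class. By Lemma \ref{top}
there is only one, and the $L_i$ form a basis.

Finally, $\overline{K_i(y,x)}$ defines a component of $\{K=0\}$ with the same
bundle as $K_i$, so it is a multiple of $K_i(x,y)$. A rescaling makes $K_i$
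Hermitian and positive on the diagonal.
\end{proof}

Define $D_i$ from $K_i$ as in (\ref{dia}), so that $D=\sum m_iD_i$. Give
$L_i$ the metric $1/K_i(x,x)$. Its curvature is the Hermitian form
\[
 \omega_i(\xi)=\partial_\xi\partial_{\bar\xi}\log K_i(x,x)
\]
on tangent vectors of type $(1,0)$. Write
$K_i(x,y)=\sum\pm\overline{\sigma_\alpha(x)}\sigma_\alpha(y)$ with linearly
independent sections $\sigma_\alpha$. These have no common zero. They define
a morphism $\varphi_i$ to a projective space with
$L_i=\varphi_i^*\mathcal O(1)$, so $L_i$ is nef. We have
$\varphi_i(x)=\varphi_i(x')$ exactly when $K_{i,x}$ and $K_{i,x'}$ are
proportional. We do not need to know whether negative signs occur.

\begin{corollary}\label{crofton}
For each $i$ the function $x\mapsto\int_MD_i(x,y)\,d\mu(y)$ is constant
almost everywhere.
\end{corollary}

\begin{proof}
In local coordinates and frames,
\[
 \frac{\partial D_i}{\partial\bar x_l}(x,y)
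 =\frac{\partial_{\bar x_l}K_i(x,x)}{K_i(x,x)}
 -\frac{\partial_{\bar x_l}K_i(x,y)}{K_i(x,y)} .
\]
This is a regular function of $y\in U_x$ which vanishes at $y=x$. Locally
$-D_i$ is the sum of a smooth and a plurisubharmonic function on
$\bar M\times M$. So the displayed derivative is locally integrable there and
equals the distributional one. Letting $t\to\infty$ in Lemma \ref{mean}, we
see that its integral over $y$ vanishes for almost all $x$. Thus the real
function in the statement has distributional derivative zero.
\end{proof}

By the Poincar\'e--Lelong formula the corollary says that the Chern form of
$L_i$ is the average $\int[H_{i,y}]\,d\mu(y)$. For projective space this is
the classical Crofton formula.

\section{The solution for maps onto projective space}

On projective space the Crofton formula determines the measure. To exploit
this we need one fact, which is proved in Corollary \ref{nef} independently
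of the present section: every nef class is a combination of the $L_i$ with
nonnegative coefficients.

\begin{theorem}\label{proj}
Let $\omega$ have infinitely many balanced multiples, and let
$\phi:M\to\C P^r$, $r\geq1$, be a surjective morphism with connected fibres.
Then $\phi_*\mu$ is a Fubini--Study volume, and all fibres of $\phi$ have
dimension $n-r$. In particular a birational morphism $M\to\C P^n$ is an
isomorphism.
\end{theorem}

\begin{proof}
Write $\phi^*\mathcal O(1)=\sum c_jL_j$ with $c_j\geq0$, and choose $i$ with
$c_i>0$. Then $L_i$ has degree zero on every curve in a fibre. So $\varphi_i$
is constant on the fibres and factors through $\phi$. Thus
$L_i=\phi^*\mathcal O(d)$, and $d=1$ because $L_i$ is nef and belongs to a
basis. Consequently $K_i$ is the pull-back of a Hermitian form
$\langle\cdot,\cdot\rangle$ on $\C^{r+1}$. This form is positive definite
because $K_i(x,x)>0$.

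Represent points of $\C P^r$ by unit vectors and put $\nu=\phi_*\mu$.
Corollary \ref{crofton} says that
\begin{equation}\label{pot}
 \int\log|\langle u,v\rangle|^2\,d\nu(v)=\text{const}
 \qquad\text{for almost all }u .
\end{equation}
With respect to the invariant probability measure, the kernel
$|\langle u,v\rangle|^{2s}$ acts on the $l$-th eigenspace of the Laplacian by
the Jacobi integral
\[
 \frac{r!\,\Gamma(s+1)^2}{\Gamma(s-l+1)\,\Gamma(s+l+r+1)} .
\]
Up to normalization these are the well-known eigenvalues of the Berezin
transform, see \cite{Zha}. For $l\geq1$ the derivative at $s=0$ is
$(-1)^{l-1}(l-1)!\,r!/(l+r)!\neq0$. Integrating (\ref{pot}) against an
eigenfunction shows that $\nu$ annihilates all eigenspaces with $l\geq1$. So
$\nu$ is the invariant measure.

Suppose that a fibre has a component of codimension $e$. Its
$\varepsilon$-neighbourhood has measure at least $c\,\varepsilon^{2e}$. It is
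mapped into a ball of radius $O(\varepsilon)$, whose measure is
$O(\varepsilon^{2r})$. Hence $e\geq r$, and so $e=r$. The last assertion
follows from Zariski's main theorem.
\end{proof}

\section{The partial diastases and the nef cone}

For a general target we have no such inversion formula. Instead we use the
Crofton formula as an estimate for integrals over the polar divisors.

\begin{lemma}\label{est}
For each $i$ the following holds.
\begin{itemize}
\item[(a)] There is $c>0$ with $\omega_i\geq c\,\varphi_i^*\omega_{FS}$,
where $\omega_{FS}$ is a Fubini--Study form.
\item[(b)] If $K_i(x,y)=0$ and $d_xK_i(x,y)\neq0$, then the germ of $K_{i,x}$
at $y$ is not a product of two germs vanishing at $y$.
\end{itemize}
\end{lemma}

\begin{proof}
Use local coordinates and a frame in the variable $x$, and the metric of
$L_i$ in the variable $y$. By Corollary \ref{crofton} the functions
$u_\varepsilon(x)=\int\log(|K_{i,x}|^2+\varepsilon)\,d\mu$ converge in
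$L^1_{\rm loc}$ to $\log K_i(x,x)$ plus a constant. Moreover
\[
 \partial_\xi\partial_{\bar\xi}u_\varepsilon
 =\int\frac{\varepsilon\,|\partial_{\bar\xi}K_{i,x}|^2}
 {(|K_{i,x}|^2+\varepsilon)^2}\,d\mu .
\]
On $\C$ the function $\varepsilon(|w|^2+\varepsilon)^{-2}$ tends to $\pi$
times the Dirac measure. So Fatou's lemma and the coarea formula give
\begin{equation}\label{leray}
 \int_{H_{i,x}}\frac{|\partial_{\bar\xi}K_{i,x}|^2}{|d_yK_{i,x}|^2}\,dA
 \;\leq\; C\,\omega_i(\xi)
\end{equation}
for almost all $x$, where $dA$ is the area measure. Both sides are Hermitian
forms in $\xi$, so the exceptional set can be chosen independent of $\xi$.
Call $x$ {\em good} if (\ref{leray}) holds and $H_{i,x}$ is reduced. Good
points are dense.

(a) By continuity it suffices to consider good points. The number
$\varphi_i^*\omega_{FS}(\xi)$ is comparable to the squared norm of the
component of $\partial_{\bar\xi}K_{i,x}$ orthogonal to $K_{i,x}$ in
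$H^0(M,L_i)$. If (a) fails, (\ref{leray}) yields good points $x_\nu\to x$ and
unit sections $\sigma_\nu$ orthogonal to $F_\nu=K_{i,x_\nu}$ such that
\[
 \int_{\{F_\nu=0\}}|\sigma_\nu|^2\,|dF_\nu|^{-2}\,dA\longrightarrow0 .
\]
We may assume $\sigma_\nu\to\sigma$. Put $F=K_{i,x}$.

Around any point of $M$ choose a polydisc with coordinates
$(w,w')\in\C\times\C^{n-1}$ such that $F$ has no zero where $|w|=1$. On
$\{F_\nu=0\}$ the measure $|dF_\nu|^{-2}dA$ is comparable to
$|\partial_wF_\nu|^{-2}$ times Lebesgue measure in $w'$. For almost all $w'$
the integral
\[
 \frac1{2\pi i}\oint_{|w|=1}\frac{w^j\sigma_\nu}{F_\nu}\,dw,\qquad j\geq0,
\]
is the sum of $w^j\sigma_\nu/\partial_wF_\nu$ over a bounded number of simple
zeros. So it tends to zero in $L^2(dw')$. In the limit all these integrals
vanish for $\sigma/F$, which therefore has no poles. Hence $\sigma$ is a
constant multiple of $F$. But it is a unit vector orthogonal to $F$.

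(b) Suppose $F=K_{i,x}=F'F''$ near $y$, with $F'(y)=F''(y)=0$. Choose $\xi$
with $\partial_{\bar\xi}K_i(x,y)\neq0$ and good points $x_\nu\to x$. On a
small neighbourhood $V$ of $y$, (\ref{leray}) bounds the integrals of
$|dF_\nu|^{-2}$ over $V\cap\{F_\nu=0\}$ uniformly. The divisors of the
$F_\nu$ converge as currents to the divisor of $F$. We test them with
$(|dF_\nu|^2+\delta)^{-1}$ and then let $\delta\to0$. This gives
\begin{equation}\label{fin}
 \int_{V\cap\{F=0\}}|dF|^{-2}\,dA<\infty .
\end{equation}

The set $S=\{F'=F''=0\}$ has dimension at least $n-2$, and
$|dF|\leq C\operatorname{dist}(\cdot,S)$. If $\dim S=n-1$, this contradicts
(\ref{fin}) at once. Otherwise choose at least $c\,\varepsilon^{4-2n}$
disjoint balls of radius $\varepsilon$ with centres on $S$. By Lelong's
inequality each of them meets $\{F=0\}$ in area at least
$c\,\varepsilon^{2n-2}$. So the $\varepsilon$-neighbourhood of $S$
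contributes at least a fixed positive amount to (\ref{fin}), for every small
$\varepsilon$. This is impossible, since $S$ has area zero.
\end{proof}

For nonempty $A\subset\{1,\dots,\rho\}$ put
\[
 K_A=\prod_{i\in A}K_i,\qquad D_A=\sum_{i\in A}D_i,\qquad
 \omega_A=\sum_{i\in A}\omega_i,\qquad \varphi_A=(\varphi_i)_{i\in A}.
\]
We want to extend Lemma \ref{crit} to the partial diastasis $D_A$, for which
no mean value property is available. We do this by showing that Bochner's
normal coordinates \cite{Boc} are birational, and remain so when the
exponents $m_i$ are varied.

We need the toroidalization theorem of D.~Abramovich and K.~Karu
\cite[Theorem 2.1]{AK} in the following form. Let $f:X\to B$ be a surjective
morphism of complex projective varieties with geometrically integral generic
fibre, and let $Z\subsetneq X$ be closed. Then $f$ lifts to a morphism
$f':X'\to B'$ of smooth projective modifications which is toroidal for
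suitable normal crossing boundaries, and the boundary of $X'$ contains the
preimage of $Z$. In particular $f'^*\Omega^1_{B'}(\log)$ is a subbundle of
$\Omega^1_{X'}(\log)$.

\begin{lemma}\label{partial}
Let $x\neq y$ and $D_A(x,y)<\infty$. If $\omega_A$ is positive definite at
$y$, then $y$ is not a critical point of $D_A(x,\cdot)$.
\end{lemma}

\begin{proof}
Choose a Zariski open neighbourhood $W$ of the given point $y$ which carries
\'etale coordinates and frames of all $L_i$. Consider the algebraic map
\[
 b:\{(y,x)\in\bar W\times M\mid K(y,x)\neq0\}\times\C^\rho
 \longrightarrow\bar W\times\C^n\times\C^\rho,
\]
\[
 b(y,x,a)=(y,q,a),\qquad
 q_l=\sum_ia_i\frac{\partial}{\partial\bar y_l}\log K_i(y,x).
\]
It is a local isomorphism at $(y,y,a)$ whenever $\sum a_i\omega_i$ is
nondegenerate at $y$. For real $a$, the equation $b(y,x,a)=b(y,y,a)$ says
that $y$ is a critical point of $\sum a_iD_i(x,\cdot)$. We claim that $b$ is
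birational.

Put $m=(m_1,\dots,m_\rho)$. Let $T$ be the set of all $(y,q)$ such that
$(y,q,m)$ is a limit of values $b(y_\nu,x_\nu,a_\nu)$, with $(y_\nu,x_\nu)$
tending to a zero of $K$. We first show that $T$ is not Zariski dense.

Apply toroidalization to the projection $\bar M\times M\to M$,
$(y,x)\mapsto x$, with $Z=\{K=0\}$. After a small perturbation, a sequence as
above lies in the open set which is unchanged by the modifications and avoids
the boundaries. A subsequence converges to a point $p\in X'$. Let
$\theta_1,\dots,\theta_n$ be the pull-backs of a local basis of
$\Omega^1_{B'}(\log)$ consisting of forms $dt_j$ or $d\log t_j$. Along the
sequence the covector $\sum a_{\nu,i}\,d\log K_i-q_\nu\cdot d\bar y$ is a
combination of the $\theta_j$. These span a subbundle, so in the limit
\begin{equation}\label{logrel}
 d\log K-q\cdot d\bar y=\sum_{j=1}^n\lambda_j\theta_j
 \qquad\text{in the fibre of }\Omega^1_{X'}(\log)\text{ at }p .
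\end{equation}

The pairs $(p,q)$ with $K(p)=0$ for which such a relation holds form an
algebraic set $\Lambda$, and $T$ lies in its image. Locally the $\lambda_j$
are holomorphic functions on $\Lambda$. Divide $\Lambda$ into smooth pieces,
each lying over a single stratum of the boundary. On that stratum $K$
vanishes to an order $\kappa>0$ along some boundary component. The residue of
(\ref{logrel}) along this component reads $\kappa=\sum\lambda_j\kappa_j$ with
constant integers $\kappa_j$. Hence
$d\lambda_1\wedge\dots\wedge d\lambda_n=0$ on the piece.

Locally $K$ is a unit $u$ times a monomial in the boundary coordinates.
Removing the logarithmic parts from both sides of (\ref{logrel}) gives, on the
piece, the identity of one-forms
\[
 d\log u-q\cdot d\bar y=\sum\lambda_j\theta_j'
\]
with closed holomorphic forms $\theta_j'$. Therefore
$\sum d\bar y_l\wedge dq_l=\sum d\lambda_j\wedge\theta_j'$, and the $n$-th
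power of this form vanishes. So no piece dominates $\bar W\times\C^n$, and
$T$ is not Zariski dense.

On the other hand the points $b(y,y,m)$, $y\in W$, are Zariski dense in
$\bar W\times\C^n\times\{m\}$. Indeed, $b(\cdot,\cdot,m)$ is open near the
diagonal, and a holomorphic function on $\bar M\times M$ which is defined
near the diagonal and vanishes on it is zero. Choose one of these points
outside $T\times\{m\}$. By Lemma \ref{crit} its only preimage is $(y,y,m)$.
By the definition of $T$ and the compactness of $M$, all preimages of nearby
points are close to $(y,y,m)$, where $b$ is a local isomorphism. So $b$ has
degree one, as claimed.

Return to the given $x$ and $y$, and let $a$ be the indicator vector of $A$.
Let $\tau$ be the local inverse of $b$ at $(y,y,a)$, defined on an open set
$O$. Since $b$ is birational, $\tau\circ b$ is the identity on a dense subset
of $b^{-1}(O)$, and hence on all of it. Suppose that $y$ is a critical point
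of $D_A(x,\cdot)$, and let $x'\in U_y$ tend to $x$. Then $b(y,x',a)$ tends to
$b(y,y,a)$. Applying $\tau$ we get $x'\to y$, so $x=y$.
\end{proof}

The next lemma uses the description of integral closure by the normalized
blow-up, that is, by Rees valuations.

\begin{lemma}\label{imm}
If $y$ is an isolated point of its fibre under $\varphi_A$, then $\omega_A$
is positive definite at $y$.
\end{lemma}

\begin{proof}
Trivialize $\bigotimes_{i\in A}L_i$ near $y$ so that $K_A(y,\cdot)=1$. Then
\[
 K_A(x,z)=1+Q\big(\Phi(x),\Phi(z)\big).
\]
Here $Q$ is a Hermitian form, possibly indefinite, and
$\Phi:(M,y)\to(\C^N,0)$ is $\varphi_A$ followed by the Segre embedding, in an
affine chart. Write $Q(v)=Q(v,v)$. Near $y$ we have
\[
 D_A(x,z)=Q\big(\Phi(x)-\Phi(z)\big)+O\big(|\Phi(x)|^4+|\Phi(z)|^4\big)
\]
and $\omega_A=Q(d\Phi)+O(|\Phi|^2|d\Phi|^2)$. By Lemma \ref{est}(a), $\omega_A$
is positive definite wherever $d\Phi$ is injective, and
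\begin{equation}\label{Qpos}
 Q(d\Phi)\geq c\,|d\Phi|^2\qquad\text{near }y .
\end{equation}

Suppose that $d\Phi$ is not injective at $y$. Let $\pi$ be the normalized
blow-up of the ideal generated by the components of $\Phi$, on a
neighbourhood where $\Phi^{-1}(0)=\{y\}$. If the exceptional divisor were
reduced, its local equation would divide the pull-back of every function
vanishing at $y$. This would give $|z-y|\leq C|\Phi(z)|$, so $d\Phi$ would be
injective. Hence some component has multiplicity $e\geq2$. It maps finitely
to $\C P^{N-1}$. At a general point of it there are therefore coordinates
$(t,w)\in\C\times\C^{n-1}$ with
\[
 \Phi\big(\pi(t,w)\big)=t^e\,\Psi(t,w),
\]
where $\Psi\neq0$ and $w\mapsto[\Psi(0,w)]$ is an immersion.

As $\varepsilon\to0$, the maps
$\varepsilon^{-e}\Phi(\pi(\varepsilon t,w))$ converge to
$\Phi_0(t,w)=t^e\Psi(0,w)$. This is an immersion for $t\neq0$, and by
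(\ref{Qpos}) the form $Q$ is positive definite on its tangent spaces. Put
$x_\varepsilon=\pi(\varepsilon,0)$ and $\zeta=\exp(2\pi i/e)$. Then
\[
 \varepsilon^{-2e}D_A\big(x_\varepsilon,\pi(\varepsilon t,w)\big)
 \longrightarrow Q\big(\Phi_0(t,w)-\Phi_0(1,0)\big)
\]
with all derivatives near $(\zeta,0)$. Since $\Phi_0(\zeta,0)=\Phi_0(1,0)$,
the limit has a nondegenerate minimum at $(\zeta,0)$.

The map $\pi$ is an isomorphism off the exceptional divisor, and
$\zeta\neq1$. So for small $\varepsilon$ the function
$D_A(x_\varepsilon,\cdot)$ has a critical point different from
$x_\varepsilon$ at which $d\Phi$ is injective. This contradicts Lemma
\ref{partial}.
\end{proof}

\begin{corollary}\label{nef}
For each $i$ there is an irreducible curve $C_i\subset M$ with
$L_i\cdot C_i>0$ and $L_j\cdot C_i=0$ for all $j\neq i$. The nef cone of $M$
is spanned by $L_1,\dots,L_\rho$.
\end{corollary}

\begin{proof}
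This is clear for $\rho=1$. Otherwise let $A$ be the complement of $\{i\}$
and suppose that $\varphi_A$ is finite. Then $\omega_A>0$ everywhere by Lemma
\ref{imm}. By Lemma \ref{partial}, the exhaustion $D_A(x,\cdot)$ of
$M\setminus\bigcup_{j\neq i}H_{j,x}$ has the nondegenerate minimum $x$ as its
only critical point. For general $x$ the removed hypersurface has $\rho-1$
components, contrary to Lemma \ref{top}.

So $\varphi_A$ contracts a curve $C_i$, and $L_i\cdot C_i>0$ because $L$ is
ample. The coefficient of $L_i$ in any class has the sign of the degree of
that class on $C_i$. This gives the second assertion.
\end{proof}

\section{The exceptional divisors and their polar divisors}

Lemma \ref{est}(b) applies only where $K_i$ vanishes to first order in $x$.
The curves $C_i$ supply such points.

\begin{lemma}\label{simple}
For $y\in C_i$ the divisor $H_{i,y}$ has a component of multiplicity one.
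\end{lemma}

\begin{proof}
The $\rho$ components of $H_y$ form a basis of $\Pic M$. None of them
contains $C_i$, since $y\notin H_y$. So all have nonnegative degree on $C_i$.
Those which lie in some $H_{j,y}$ with $j\neq i$ have degree zero. There are
at least $\rho-1$ of these, because their span contains every $L_j$ with
$j\neq i$. Hence exactly one component $\Gamma$ has positive degree.

If $d$ is the multiplicity of $\Gamma$ in $H_{i,y}$, then
$L_i\cdot C_i=d\,\Gamma\cdot C_i$. But each of the numbers $L_i\cdot C_i$ and
$\Gamma\cdot C_i$ generates the group of degrees on $C_i$ of all line bundles
on $M$. So $d=1$.
\end{proof}

\begin{theorem}\label{main}
Let $N$ be an irreducible projective variety of dimension at least two, and
let $\pi:\tilde N\to N$ be the blow-up of a nonempty finite subscheme. Let
$M$ be a compact connected complex manifold with a surjective holomorphic map
$\psi:M\to\tilde N$. Then every polarized K\"ahler metric on $M$ has only
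finitely many balanced multiples.
\end{theorem}

\begin{proof}
Suppose that some metric has infinitely many, so that all results above
apply. Let $E_0$ be the exceptional Cartier divisor of $\pi$. It has negative
degree on every curve contracted by $\pi$. Put $E=\psi^*E_0$ and
$\phi=\pi\circ\psi$. By Corollary \ref{nef}, the pull-back under $\phi$ of an
ample bundle on $N$ has the form $\sum c_jL_j$ with $c_j\geq0$.

The divisor $E$ is effective and nonzero, so $-E$ is not nef. Hence
$E\cdot C_i>0$ for some $i$. A curve contracted by $\phi$ has nonpositive
degree against $E$. So $\phi$ does not contract $C_i$, which means $c_i>0$.
Choose a point $y\in C_i$ in the support of $E$, and let $Y$ be the connected
component of this support through $y$. Since $\phi(Y)$ is a point and
$c_i>0$, the bundle $L_i$ has degree zero on every curve in $Y$. Thus
$\varphi_i$ is constant on $Y$, and the sections $K_{i,z}$, $z\in Y$, are
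nonzero multiples of $K_{i,y}$.

Let $x$ be a general point of a component of multiplicity one of $H_{i,y}$,
which exists by Lemma \ref{simple}. Since $K_i$ is Hermitian,
\[
 K_i(x,z)=0\quad\text{and}\quad d_xK_i(x,z)\neq0
 \qquad\text{for all }z\in Y .
\]
By Lemma \ref{est}(b) the germ of $K_{i,x}$ at each $z\in Y$ is irreducible.
It vanishes on the hypersurface $Y$, so it is a reduced local equation of
$Y$. Hence $Y$ is locally irreducible, and being connected it is irreducible.
On a neighbourhood of $Y$ we have $\mathcal O(Y)\cong L_i$, and $E$ is a
multiple of $Y$. Therefore
\begin{equation}\label{zero}
 E\cdot C=0\qquad\text{for every curve }C\subset Y .
\end{equation}

Now let $M\to N'\to\tilde N$ be the Stein factorization of $\psi$. The
preimage of $E_0$ in $N'$ is a Cartier divisor, of pure dimension
$\dim N-1\geq1$. The set $Y$ is the full preimage of one of its connected
components. So $\psi(Y)$ has positive dimension, and $Y$ contains a curve $C$
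which $\psi$ does not contract. Then $E\cdot C=E_0\cdot\psi_*C<0$, contrary
to (\ref{zero}).
\end{proof}

\begin{corollary}
Let $M$ be the blow-up of a compact complex manifold of dimension at least
two at one or more points. Then no polarized metric on $M$ has infinitely
many balanced multiples, and $M$ has no regular quantization. The same holds
for every product with $M$ as a factor, every projective bundle over $M$, and
every further blow-up of $M$.
\end{corollary}

\begin{proof}
If one of these manifolds is polarized, then $M$ is projective or, in the
last case, is dominated by a projective modification. In the first case the
manifold obtained by blowing down the points is projective as well, and
Theorem \ref{main} applies directly. In the last case we understand $M$ to be
projective, and the same argument applies to the composite map onto $M$.
\end{proof}

This extends the result of \cite{ALZ} from small exceptional divisors to all
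polarizations. It also shows that the construction proposed in \cite{CL}
cannot produce a compact example.

Centres of positive dimension remain open outside the cases covered by
Theorems \ref{proj} and \ref{main}. Our proof needs a polar divisor which
contains the exceptional divisor, and in general we do not know that one
exists. It is natural to ask whether infinitely many balanced multiples force
every contraction of $M$ to be a submersion. The proof of Lemma \ref{partial}
shows that $M$ is rational. By the recent theorem of T.~Jiang and J.~Li
\cite{JL}, which is not used above, $M$ would therefore be a flag manifold if
all its rational curves were known to be free.

\begin{thebibliography}{99}

\bibitem{AK} D.~Abramovich, K.~Karu, Weak semistable reduction in
characteristic 0, Invent. Math. 139 (2000), 241--273.

\bibitem{ALZ} C.~Arezzo, A.~Loi, F.~Zuddas, On homothetic balanced metrics,
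Ann. Global Anal. Geom. 41 (2012), 473--491; arXiv:1105.5315.

\bibitem{AP1} C.~Arezzo, F.~Pacard, Blowing up and desingularizing constant
scalar curvature K\"ahler manifolds, Acta Math. 196 (2006), 179--228.

\bibitem{AP2} C.~Arezzo, F.~Pacard, Blowing up K\"ahler manifolds with
constant scalar curvature II, Ann. of Math. 170 (2009), 685--738.

\bibitem{Ber} F.~A.~Berezin, Quantization, Math. USSR Izv. 8 (1974),
1109--1165.

\bibitem{Boc} S.~Bochner, Curvature in Hermitian metric, Bull. Amer. Math.
Soc. 53 (1947), 179--195.

\bibitem{CGR1} M.~Cahen, S.~Gutt, J.~Rawnsley, Quantization of K\"ahler
manifolds I, J. Geom. Phys. 7 (1990), 45--62.

\bibitem{CGR2} M.~Cahen, S.~Gutt, J.~Rawnsley, Quantization of K\"ahler
manifolds II, Trans. Amer. Math. Soc. 337 (1993), 73--98.

\bibitem{Cal} E.~Calabi, Isometric imbedding of complex manifolds, Ann. of
Math. 58 (1953), 1--23.

\bibitem{CL} F.~Cannas Aghedu, A.~Loi, The Simanca metric admits a regular
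quantization, arXiv:1809.04431.

\bibitem{CM} R.~Cluckers, D.~J.~Miller, Stability under integration of sums
of products of real globally subanalytic functions and their logarithms, Duke
Math. J. 156 (2011), 311--348.

\bibitem{CLR} G.~Comte, J.-M.~Lion, J.-P.~Rolin, Nature log-analytique du
volume des sous-analytiques, Illinois J. Math. 44 (2000), 884--888.

\bibitem{Don} S.~K.~Donaldson, Scalar curvature and projective embeddings I,
J. Differential Geom. 59 (2001), 479--522.

\bibitem{DM} L.~van den Dries, C.~Miller, On the real exponential field with
restricted analytic functions, Israel J. Math. 85 (1994), 19--56.

\bibitem{Feng} Z.~Feng, The regular quantizations of certain holomorphic
bundles, arXiv:1909.12629.

\bibitem{Hor} L.~H\"ormander, The Analysis of Linear Partial Differential
Operators I, Springer, 1983.

\bibitem{JL} T.~Jiang, J.~Li, Homogeneity of convex rationally connected
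varieties, arXiv:2612.40929.

\bibitem{LMZ} A.~Loi, R.~Mossa, F.~Zuddas, Finite TYCZ expansions and cscK
metrics, arXiv:1903.07679.

\bibitem{Raw} J.~Rawnsley, Coherent states and K\"ahler manifolds, Quart. J.
Math. Oxford 28 (1977), 403--415.

\bibitem{Zha} G.~Zhang, Berezin transform on compact Hermitian symmetric
spaces, Manuscripta Math. 97 (1998), 371--388.

\end{thebibliography}

\end{document}
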